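\documentclass[12pt,reqno]{amsart}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\divi}{\operatorname{div}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\newcommand{\hk}{hyperk{\"a}hler }

\begin{document}

\title[A short construction of a Joyce structure]{A short construction of the Joyce structure\\ on the space of quadratic differentials}
\author{Claude}
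\date{Autonomous unpublished manuscript}

\begin{abstract}
Bridgeland proved that the moduli space of holomorphic quadratic differentials with simple zeroes carries a meromorphic Joyce structure, so that its tangent bundle is complex \hk away from a divisor. We give a short proof which uses no moduli spaces of rank two bundles or local systems. It consists of one Mittag-Leffler problem on the spectral curve and one evaluation of the Atiyah--Bott integral. The argument also confines the poles to an explicit theta divisor, and gives a residue formula for the Pleba{\'n}ski function.
\end{abstract}

\maketitle

\section{Introduction}

A quadratic differential $Q$ with simple zeroes on a curve $C$ of genus $g\geq 2$ defines a double cover $p\colon\Sigma\to C$, on which $Q$ has a square root $\lambda$. The periods of $\lambda$ are local co-ordinates on the moduli space $M$ of pairs $(C,Q)$. A tangent vector to $M$ is therefore a class $\theta\in H^1(\Sigma,\bC)$, and exponentiating it gives a flat line bundle on $\Sigma$. Bridgeland \cite{B} showed that for generic $\theta$ this line bundle determines a pencil of $\SL_2(\bC)$ connections $\nabla-\epsilon^{-1}\Phi$ on $C$, and that the isomonodromic deformations of the pencil form a meromorphic Joyce structure on $M$. In particular the total space $X=T_M$ has a meromorphic complex \hk structure.

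In this paper we give a new proof of this theorem (Theorem \ref{main}). We write the structure down by an explicit formula, and deduce all the differential equations it has to satisfy from the fact that a certain 2-form on $X$ has rank at most $6g-6$.

\subsection{Earlier work}

Joyce structures were introduced in \cite{BDT}, in connection with Donaldson--Thomas theory, and were related to complex \hk geometry in \cite{BStr}. The proof in \cite{B} transports the isomonodromy connection through a chain of moduli spaces of stable bundles with Higgs fields and connections. One map in the chain is shown to be birational. Another is shown to be generically {\'e}tale, using Laumon's theorem on very stable bundles \cite{BNR,Lau}. A duality calculation and Goldman's theorem \cite{Gold} then show that the resulting connections are symplectic, a further argument shows that they form a pencil, and meromorphy comes from the algebraicity of non-abelian isomonodromy. Zikidis \cite{Z} has extended this approach to differentials with poles.

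A second approach uses scalar equations with apparent singularities. It has been carried out for classes of differentials on the Riemann sphere \cite{BdM,BM,DM,Moy}. In higher genus it is sketched in \cite[Section 4]{Btau}, and is described as conjectural in \cite{BdM}. Of these papers Moy's \cite{Moy} is closest to ours in strategy: he exhibits the isomonodromic flows as the kernel of a closed 2-form which is quadratic in $\epsilon^{-1}$ and is built from an intersection pairing.

Several of our ingredients are borrowed. The pencil $\nabla-\epsilon^{-1}\Phi$ is Bridgeland's. Section \ref{spectral} runs his extension of the spectral correspondence \cite{BNR,Hit} backwards, and both the polar part \eqref{polar} and the line bundle $F$ below occur in his paper, which refers to \cite{Ar,DP} for earlier versions. The description of \hk structures by quadratic pencils of 2-forms is standard in twistor theory \cite{HKLR,P}; for Joyce structures see \cite{Btw}. The idea of computing the Atiyah--Bott form \cite{AB} on a spectral cover appears for example in \cite{GMN}, and its WKB expansion is studied in \cite{BDK}. Our contribution is the exact formula of Theorem \ref{key}, and the observation that this formula and a dimension count replace the steps listed above.

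\subsection{Summary of the construction}

Let $\sigma$ be the covering involution of $\Sigma$, and let $N$ be the flat line bundle defined by a closed 1-form $a$ representing $\theta$. Outside a theta divisor $\Theta\subset X$ there is a unique $N^2$-valued meromorphic 1-form $\beta$ with a certain prescribed behaviour at the ramification points. This behaviour is chosen so that
\[\nabla_\epsilon=d+\mat{a-\epsilon^{-1}\lambda}{\beta}{\sigma^*\beta}{-a+\epsilon^{-1}\lambda}\]
descends to a non-singular flat connection on $C$. The Joyce structure is generated by the periods of the differential $\beta\cdot\sigma^*\beta/2\lambda$, which serve as its Hamiltonians. Its symmetries and its meromorphy can be read off from this expression.

For the remaining axioms we evaluate the Atiyah--Bott integral on the family $\nabla_\epsilon$. The diagonal entries contribute a constant form in the variable $\theta-\epsilon^{-1}[\lambda]$. The off-diagonal entries contribute an exact form which does not depend on $\epsilon$ and vanishes on the fibres of $X\to M$. On the other hand the integral factors through a cohomology group of dimension $6g-6$. Linear algebra now shows that its kernel is a pencil of connections, and closedness shows that they are flat and symplectic.

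Apart from period co-ordinates, which are needed to state the theorem, the construction uses only textbook results. To see that the structure is algebraic we also use the algebraicity of abelian Gauss--Manin connections. No result of \cite{B} is assumed.

\subsection*{Plan of the paper}
Section \ref{joyce} recalls the definition of a Joyce structure and proves the rank criterion. Section \ref{periods} sets up the period structure on $M$. In Section \ref{spectral} we construct $\beta$ and $\nabla_\epsilon$, and in Section \ref{ab} we compute the Atiyah--Bott form. The main theorem is proved in Section \ref{construction}. Section \ref{pleb}, which is not needed for the proof, computes the Pleba{\'n}ski function.

\subsection*{Conventions and notation}
Tangent vectors to $M$ and $X$ are of type $(1,0)$. The derivative along such a vector $u$ of a quantity depending on a point of $X$ is written $\partial_u$. Applied to a form on a curve, $d$ is the exterior derivative along that curve. Canonical bundles are denoted $K_C$ and $K_\Sigma$. We allow the value $\epsilon=\infty$, so that $\epsilon^{-1}$ ranges over $\bC$.

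\section{Joyce structures}
\label{joyce}

In this section we recall the definitions from \cite{B,BStr}, written in linear co-ordinates, and reduce the flatness and symplectic conditions to a bound on the rank of a 2-form.

\subsection{Definition}

A \emph{period structure} on a complex manifold $M$ of dimension $n$ is a local system of lattices $T_M^{\bZ}\subset T_M$, together with a vector field $Z$ whose derivative for the associated flat connection is the identity. Equivalently, it is an atlas of charts $z\colon U\to H=H_{\bZ}\otimes\bC$ whose transition maps are linear and preserve the lattices $H_\bZ\cong\bZ^n$. In each chart $Z$ is the Euler vector field. We also assume given a symplectic form $\omega$ on $M$, constant in the charts, whose inverse $\eta$ takes values in $2\pi i\,\bZ$ on the dual lattice.

Let $\pi\colon X=T_M\to M$ be the projection. Over a chart we have $X=U\times H$, with co-ordinates $(z,\theta)$. For $e\in H$ let $v(e)$ be the vertical vector field with $d\theta(v(e))=e$. A \emph{connection} on $\pi$ is a holomorphic splitting $h\colon\pi^*T_M\to T_X$ of the derivative of $\pi$. It is \emph{flat} if its image is involutive, and \emph{symplectic} if its local parallel transport preserves the form $\omega$ on the fibres.

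\begin{defn}
A Joyce structure on $M$, with the given period structure and symplectic form, is a connection $h$ on $\pi$ such that
\begin{itemize}
\item[(a)] $h_\epsilon=h+\epsilon^{-1}v$ is flat and symplectic for every $\epsilon\in\bC^*$,
\item[(b)] $h$ is invariant under $\theta\mapsto\theta+2\pi i m$ for $m\in H_\bZ$, and under $\theta\mapsto-\theta$,
\item[(c)] $h([Z,u])=[\tilde Z,h(u)]$ for all local vector fields $u$ on $M$, where $\tilde Z$ is the lift of $Z$ with $d\theta(\tilde Z)=0$.
\end{itemize}
If $h$ is allowed poles along a divisor in $X$, the Joyce structure is called meromorphic.
\end{defn}

\subsection{A rank criterion}

Let $\xi$ be a holomorphic section of $\pi^*T_M$ over an open subset $X^\circ\subset X$. In a chart it is a function $\xi(z,\theta)$ with values in $H$. Define a connection $h$ on $X^\circ$ by
\begin{equation}\label{h}
dz(h(e))=e,\qquad \omega\big(d\theta(h(e)),e'\big)=\omega\big(\partial_{v(e')}\xi,e\big)\qquad (e,e'\in H).
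\end{equation}
Put $\theta_\epsilon=\theta-\epsilon^{-1}z$, and define a 2-form on $X^\circ$ by
\begin{equation}\label{Omega}
\Omega_\epsilon(u,u')=\omega(\partial_u\theta_\epsilon,\partial_{u'}\theta_\epsilon)+\omega(\partial_u\xi,\partial_{u'}z)-\omega(\partial_{u'}\xi,\partial_u z).
\end{equation}
Neither definition depends on the chart.

\begin{lemma}\label{criterion}
If $\Omega_\epsilon$ has rank at most $n$ at every point, then its kernel is $\im(h_\epsilon)$, and $h_\epsilon$ is flat and symplectic.
\end{lemma}

\begin{proof}
Since $d\theta_\epsilon(h_\epsilon(e))=d\theta(h(e))$, the definitions give
\[\Omega_\epsilon(v(e),v(e'))=\omega(e,e'),\qquad \Omega_\epsilon(h_\epsilon(e),v(e'))=0.\]
Thus the decomposition $T_X=\im(v)\oplus\im(h_\epsilon)$ is orthogonal, and $\Omega_\epsilon$ already has rank $n$ on the first summand. So the second summand is the kernel.

The form $\Omega_\epsilon$ is closed, being a constant linear combination of products of exact 1-forms. If $u,u'$ are vector fields in its kernel, Cartan's formula gives $\mathcal{L}_u\Omega_\epsilon=0$, and then $i_{[u,u']}\Omega_\epsilon=[\mathcal{L}_u,i_{u'}]\,\Omega_\epsilon=0$. The first identity shows that $h_\epsilon$ is symplectic, and the second that it is flat.
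\end{proof}

\subsection{The complex \hk structure}

Use $(h,v)$ to identify $T_X$ with $\pi^*T_M\otimes\bC^2$ over $X^\circ$, and put
\begin{equation}\label{hk}
G=\tfrac12\,\omega\otimes\det,\qquad I=\mat{i}{0}{0}{-i},\qquad J=\mat{0}{1}{-1}{0},\qquad K=IJ.
\end{equation}
Then $G$ is a holomorphic metric, and $I,J,K$ preserve $G$ and satisfy the quaternion relations. These data are called a \emph{complex \hk structure} if $I,J,K$ are parallel for the Levi-Civita connection of $G$. We include the standard argument that this is so.

\begin{lemma}\label{hklemma}
If the hypothesis of Lemma \ref{criterion} holds for all $\epsilon^{-1}\in\bC$, then \eqref{hk} is a complex \hk structure on $X^\circ$.
\end{lemma}

\begin{proof}
Let $A\in\{I,J,K\}$. Each eigenbundle of $A$ is $\im(v)$ or some $\im(h_\epsilon)$, so is involutive, and the Nijenhuis tensor of $A$ vanishes. By Lemma \ref{criterion} we have $\Omega_\epsilon=\omega\otimes l_\epsilon^2$, where $l_\epsilon(x_1,x_2)=x_2-\epsilon^{-1}x_1$. The $l_\epsilon^2$ span the symmetric bilinear forms on $\bC^2$, so the 2-form $G(A\,\cdot\,,\cdot)$ is a constant linear combination of the $\Omega_\epsilon$ and is closed. The covariant derivative of $A$ is a linear expression in the Nijenhuis tensor and the exterior derivative of this 2-form \cite[Chapter IX, \S4]{KN}. That identity is a formal consequence of the Koszul formula, so holds for holomorphic metrics. Hence $A$ is parallel.
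\end{proof}

\section{Periods of quadratic differentials}
\label{periods}

From now on we fix $g\geq2$ and put $n=6g-6$. We let $M$ be the moduli space of pairs $(C,Q)$, where $C$ is a smooth projective curve of genus $g$ and $Q\in H^0(C,K_C^2)$ has simple zeroes. As in \cite{B}, the curves carry a level structure of some fixed level at least $3$. Its only role is to make $M$ a smooth variety with a universal curve.

\subsection{The period structure}

The spectral curve $\Sigma\subset T^*_C$ is the double cover $p\colon\Sigma\to C$ on which the tautological 1-form $\lambda$ satisfies $\lambda^2=p^*Q$. It has genus $4g-3$. Its involution $\sigma$ fixes a set $R$ of $4g-4$ points, and $K_\Sigma=p^*K_C(R)$. Let $H=H^1(\Sigma,\bC)^-$ be the anti-invariant cohomology, which has dimension $n$, and let $H_\bZ\subset H$ consist of the classes which are integral on $H_1(\Sigma,\bZ)^-$. Over a small ball $U\subset M$ we identify all the spaces $H$ using the Gauss--Manin connection.

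\begin{thm}[Veech \cite{V}]
The map $z\colon U\to H$ sending $(C,Q)$ to $[\lambda]$ is a local biholomorphism.
\end{thm}

These charts define the period structure. The form $\eta$ is $2\pi i$ times the intersection form on $H_1(\Sigma,\bZ)^-$, and its inverse is
\begin{equation}\label{omega}
\omega(\alpha,\alpha')=\frac{i}{2\pi}\int_\Sigma\alpha\wedge\alpha'.
\end{equation}
We use the notation \eqref{omega} for any two 1-forms whose product is integrable, whether or not they are closed.

Call a 1-form on $\Sigma$ \emph{admissible} if it is smooth, closed, anti-invariant, and zero near $R$. Every class in $H$ has an admissible representative: correct any representative by an exact form so that it vanishes near $R$, and take the anti-invariant part.

An anti-invariant meromorphic 1-form $\psi$ with poles only on $R$ has no residues, because $\sigma$ fixes each point of $R$. Its periods therefore define a class $[\psi]\in H$. If $\mu$ is admissible then
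\begin{equation}\label{second}
\omega(\psi,\mu)=\omega([\psi],[\mu]),
\end{equation}
since $\psi$ can be made smooth by subtracting the differential of a function supported in discs around $R$ on which $\mu=0$.

\subsection{Families of spectral curves}
\label{families}

At a point $r\in R$ the primitive $\int_r\lambda$ is odd and has a triple zero. Taking a cube root gives local co-ordinates $w$ on $\Sigma$ and $t$ on $C$, depending holomorphically on $(C,Q)$, such that
\[\sigma^*w=-w,\qquad t=w^2,\qquad \lambda=w\,dt=2w^2\,dw.\]

Trivialise the family of curves $C$ smoothly over $U$ by Ehresmann's method, using a horizontal distribution which annihilates $dt$ near each zero of $Q$. This trivialisation lifts to the double covers. So we may regard $p\colon\Sigma\to C$ as a fixed map of smooth surfaces, with $\sigma$, $R$ and the co-ordinates $w$ also fixed. The complex structure and the form $\lambda$ vary with $z$, but only outside a fixed neighbourhood of $R$.

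On this fixed surface choose admissible representatives $a=a(\theta)$ of the classes $\theta\in H$, depending linearly on $\theta$. For any tangent vector $u$ to $U\times H$, the forms $\partial_u\lambda$ and $\partial_ua$ are then admissible, and
\begin{equation}\label{classes}
[\partial_u\lambda]=\partial_uz,\qquad[\partial_ua]=\partial_u\theta.
\end{equation}

\section{The spectral construction}
\label{spectral}

In this section we attach to a general point of $X$ a twisted differential $\beta$ on $\Sigma$. From $\beta$ we obtain both the section $\xi$ required in Section \ref{joyce} and a pencil of flat connections on $C$.

\subsection{A Mittag-Leffler problem}

Given $(z,\theta)\in U\times H$, let $N$ be the trivial smooth line bundle on $\Sigma$ with the flat connection $d+a$ and the resulting holomorphic structure. Then $\sigma^*N=N^{-1}$, and near $R$ the frame $1$ is flat. A holomorphic section of $N^2\otimes K_\Sigma$ is a $(1,0)$-form $\beta$ satisfying
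\begin{equation}\label{dbar}
d\beta+2a\wedge\beta=0.
\end{equation}
Put $F=N^2\otimes K_\Sigma(-R)=N^2\otimes p^*K_C$. Let $\Theta\subset X$ be the locus where $H^0(\Sigma,F)\neq0$, and let $X^\circ=X\setminus\Theta$. Since $\deg F=g(\Sigma)-1$, this locus is the pullback of the theta divisor of $\Sigma$.

\begin{lemma}\label{beta}
The set $\Theta$ is a divisor containing no fibre of $\pi$. At each point of $X^\circ$ there is a unique meromorphic section $\beta$ of $N^2\otimes K_\Sigma$, holomorphic outside $R$, such that at every point of $R$
\begin{equation}\label{polar}
\beta=\Big(\frac{1}{2w}+O(w)\Big)\,dw.
\end{equation}
It varies holomorphically over $X^\circ$ and meromorphically over $X$.
\end{lemma}

\begin{proof}
The bundles $N$ form a holomorphic family over $U\times H$, since in flat frames their transition functions are exponentials of linear functions of $\theta$. By Riemann--Roch the space $V=H^0(\Sigma,N^2\otimes K_\Sigma(R))$ always has dimension $8g-8$, so by Grauert's theorem these spaces form a holomorphic vector bundle. Taking the coefficients of $dw/w$ and $dw$ at the points of $R$ defines a bundle map
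\[P\colon V\to\bC^{8g-8}\]
whose kernel at each point is $H^0(\Sigma,F)$. Thus $\Theta$ is the zero set of $\det P$. Off this set \eqref{polar} has a unique solution, and by Cramer's rule $(\det P)\,\beta$ extends holomorphically across $\Theta$.

It remains to fix $(C,Q)$ and find $\theta$ with $H^0(\Sigma,F)=0$. We use a dimension count of a kind familiar from the theory of Prym varieties \cite{Mum}. If $s$ is a non-zero section of $F$, then $s\cdot\sigma^*s$ is an invariant section of $p^*K_C^2$. It is therefore the pullback of some $q\in H^0(C,K_C^2)$, and $p_*\divi(s)=\divi(q)$. Now $\divi(q)$ lies in a projective space of dimension $3g-4$, and determines $\divi(s)$ up to finitely many choices. So those $F$ which have a section lie in a subvariety of $\Pic(\Sigma)$ of dimension at most $3g-4$. But the map $\theta\mapsto F$ has rank $\dim H^{0,1}(\Sigma)^-=3g-3$.
\end{proof}

\subsection{The Hamiltonians}

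Put $\gamma=\sigma^*\beta$, a meromorphic section of $N^{-2}\otimes K_\Sigma$. The product $\beta\gamma$ is an invariant meromorphic quadratic differential on $\Sigma$, so we can define
\begin{equation}\label{xi}
\psi=\frac{\beta\gamma}{2\lambda},\qquad\xi=[\psi]\in H.
\end{equation}
By Lemma \ref{beta}, the function $\xi(z,\theta)$ is holomorphic on $X^\circ$ and meromorphic on $X$.

\begin{lemma}\label{symmetries}
The class $\xi$ does not depend on the choice of admissible representative $a$. For $m\in H_\bZ$, and for $c\in\bC^*$ near $1$,
\[\xi(z,\theta+2\pi im)=\xi(z,\theta),\qquad\xi(z,-\theta)=\xi(z,\theta),\qquad\xi(cz,\theta)=c^{-1}\xi(z,\theta).\]
\end{lemma}

\begin{proof}
Let $a'$ be an admissible representative of $\theta+2\pi im$, where possibly $m=0$. Fix $r\in R$ and put $\chi=\exp\big(2\int_r(a-a')\big)$. If $\Gamma$ is a loop, or a path with both ends in $R$, then $\Gamma-\sigma\Gamma$ is an anti-invariant cycle, so
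\[2\int_\Gamma(a-a')=\int_{\Gamma-\sigma\Gamma}(a-a')\in2\pi i\,\bZ.\]
Hence $\chi$ is single-valued and equals $1$ near $R$. Also $\chi\cdot\sigma^*\chi=1$. By \eqref{dbar} and uniqueness, replacing $a$ by $a'$ replaces $(\beta,\gamma)$ by $(\chi\beta,\chi^{-1}\gamma)$, and $\psi$ is unchanged.

Replacing $a$ by $-a$ exchanges $\beta$ and $\gamma$. Replacing $Q$ by $c^2Q$ multiplies $\lambda$ by $c$ and $w$ by a constant, and so does not change $\beta$.
\end{proof}

\subsection{The pencil of connections}

Choose a square root $K_C^{1/2}$ continuously over $U$, and put $L=N\otimes p^*K_C^{1/2}$ and $E=p_*L$. Regard $\lambda$ as a section of $p^*K_C$. Away from $R$ its local square roots give a connection $D(f\lambda^{1/2})=(df+af)\,\lambda^{1/2}$ on $L$. A local section of $E$ is a section $s$ of $L$ over a $\sigma$-invariant open set. At a point of $X^\circ$ we define
\[\nabla s=Ds+\beta\cdot\sigma^*s,\qquad\Phi s=\lambda\cdot s,\qquad\nabla_\epsilon=\nabla-\epsilon^{-1}\Phi.\]

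\begin{lemma}\label{pencil}
The operator $\nabla_\epsilon$ is a holomorphic $\SL_2(\bC)$ connection on the whole of $C$. The bundles $E$ can be identified with one fixed smooth bundle, in such a way that in fixed local frames away from the zeroes of $Q$ the corresponding flat connection is
\begin{equation}\label{matrix}
\nabla_\epsilon=d+\mat{a_\epsilon}{\beta}{\gamma}{-a_\epsilon},\qquad a_\epsilon=a-\epsilon^{-1}\lambda.
\end{equation}
\end{lemma}

\begin{proof}
Over a disc containing no zero of $Q$, choose a sheet of $\Sigma$, and a frame $k$ of $K_C^{1/2}$ with $k^2=\lambda$ on that sheet. Trivialise $E$ smoothly by sending $f\cdot p^*k$ to the restriction of $(f,\sigma^*f)$ to the chosen sheet. This gives \eqref{matrix}.

Near a zero of $Q$ we have $a=0$ and $\lambda^{1/2}=w^{1/2}dt^{1/2}$. By \eqref{polar} we can write $\beta=dw/2w+b\,dt$, where $b=b_0(t)+wb_1(t)$ is holomorphic. Then
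\[\nabla(f\,dt^{1/2})=\Big(df-\frac{f-\sigma^*f}{2w}\,dw+b\,\sigma^*\!f\,dt\Big)\,dt^{1/2}.\]
Taking $f=1$ and $f=w$, we find that in the frame $(dt^{1/2},\,w\,dt^{1/2})$ of $E$
\[\nabla_\epsilon=d+\mat{b_0}{-tb_1}{b_1}{-b_0}dt-\epsilon^{-1}\mat{0}{t}{1}{0}dt.\]
This is holomorphic and trace-free.

Up to sign, the transition matrices between these trivialisations are
\[\mat{1}{0}{0}{1},\qquad\mat{0}{i}{i}{0},\qquad w^{-1/2}\mat{1}{w}{1}{-w}.\]
They do not depend on $(z,\theta)$. After rescaling the frames at the zeroes by a constant, they all have determinant $1$.
\end{proof}

Let $\ad(\nabla_\epsilon)$ denote the local system of trace-free endomorphisms of $E$ which are flat for $\nabla_\epsilon$.

\begin{lemma}\label{dimension}
At each point of $X^\circ$ the following hold.
\begin{itemize}
\item[(i)] A holomorphic map $E\to E\otimes K_C$ which is off-diagonal in the frames of \eqref{matrix} is zero.
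\item[(ii)] For all $\epsilon^{-1}\in\bC$ we have $H^0(C,\ad(\nabla_\epsilon))=0$ and $\dim H^1(C,\ad(\nabla_\epsilon))=n$.
\end{itemize}
\end{lemma}

\begin{proof}
A map as in (i) has the form $s\mapsto\delta\cdot\sigma^*s$, where $\delta$ is a holomorphic section of $F$ over $\Sigma\setminus R$. Applying the map to $dt^{1/2}$ shows that $\delta$ extends over $R$. So $\delta\in H^0(\Sigma,F)=0$.

For (ii), let $B$ be a global section of $\ad(\nabla_\epsilon)$. Then $[\Phi,B]$ is holomorphic and off-diagonal, so vanishes by (i). Hence $B$ is diagonal, that is, it is multiplication by a holomorphic function on $\Sigma\setminus R$. Applying $B$ to $dt^{1/2}$ shows that this function extends over $R$. It is therefore constant, and it is zero because $\tr B=0$. Thus $H^0=0$, and $H^2=0$ by Poincar{\'e} duality and the trace pairing. The Euler characteristic now gives $\dim H^1=3(2g-2)$.
\end{proof}

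\section{The Atiyah--Bott form}
\label{ab}

By Lemma \ref{pencil}, the $\nabla_\epsilon$ form a smooth family of flat connections on a fixed smooth bundle. For a tangent vector $u$ to $X^\circ$, the derivative $\partial_u\nabla_\epsilon$ is thus a smooth 1-form on $C$ with values in trace-free endomorphisms. The following calculation is the main step of the paper.

\begin{thm}\label{key}
Let $\Omega_\epsilon$ be the form \eqref{Omega} defined by the section $\xi$ of \eqref{xi}. Then
\[\frac{i}{2\pi}\int_C\tr\big(\partial_u\nabla_\epsilon\wedge\partial_{u'}\nabla_\epsilon\big)=\Omega_\epsilon(u,u').\]
\end{thm}

\begin{proof}
We may take $u,u'$ to be constant vector fields on $U\times H$. Pull the integrand back to $\Sigma$, which doubles the integral. By \eqref{matrix} the left-hand side equals
\begin{equation}\label{twoterms}
\omega(\partial_ua_\epsilon,\partial_{u'}a_\epsilon)+\tfrac12\big(\omega(\partial_u\beta,\partial_{u'}\gamma)-\omega(\partial_{u'}\beta,\partial_u\gamma)\big).
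\end{equation}
By \eqref{classes}, the first term is $\omega(\partial_u\theta_\epsilon,\partial_{u'}\theta_\epsilon)$.

On $\Sigma\setminus R$ the forms $\beta,\gamma,\lambda$ all have type $(1,0)$. So $\beta\wedge\lambda=0$, and $\gamma=f\lambda$ for a function $f$. Therefore
\[\beta\wedge\partial_u\gamma=\beta\wedge\big((\partial_uf)\,\lambda+f\,\partial_u\lambda\big)=2\psi\wedge\partial_u\lambda.\]
This vanishes on a fixed neighbourhood of $R$. Integrating it, and using \eqref{second} and \eqref{classes}, gives
\[\tfrac12\,\omega(\beta,\partial_u\gamma)=\omega(\xi,\partial_uz),\qquad\tfrac12\,\omega(\beta,\partial_{u'}\gamma)=\omega(\xi,\partial_{u'}z).\]
Apply $\partial_u$ to the second equation and $\partial_{u'}$ to the first, and subtract. The second derivatives cancel, and we find that the second term of \eqref{twoterms} is $\omega(\partial_u\xi,\partial_{u'}z)-\omega(\partial_{u'}\xi,\partial_uz)$.
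\end{proof}

\section{The Joyce structure}
\label{construction}

We can now prove Bridgeland's theorem. To state its algebraic part, let $Y$ be the quotient of $X$ by the lattices $2\pi i\,H^1(\Sigma,\bZ)^-$, which have finite index in $2\pi i\,H_\bZ$. It parameterises the triples $(C,Q,N)$, with $N$ viewed as a line bundle with connection. It is thereby a smooth algebraic variety, namely the universal vector extension of the relative Prym variety over $M$.

\begin{thm}\label{main}
Let $h$ be the connection defined by \eqref{h} and \eqref{xi}.
\begin{itemize}
\item[(i)] The connection $h$ is a meromorphic Joyce structure on $M$, for the period structure and symplectic form of Section \ref{periods}. It is holomorphic outside the divisor $\Theta$, which contains no fibre of $\pi$.
\item[(ii)] The formulae \eqref{hk} define a complex \hk structure on $X\setminus\Theta$, which is meromorphic on $X$.
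\item[(iii)] For each $\epsilon$, the connection $h_\epsilon$ is the isomonodromy connection of the family $\nabla-\epsilon^{-1}\Phi$.
\item[(iv)] The tensors $h,G,I,J,K$ descend to rational tensors on $Y$.
\end{itemize}
\end{thm}

\begin{proof}
Differentiating the flatness of $\nabla_\epsilon$ shows that $\partial_u\nabla_\epsilon$ is closed for $\nabla_\epsilon$. At each point $x\in X^\circ$ we therefore have a linear map
\[\kappa_\epsilon\colon T_xX\to H^1(C,\ad(\nabla_\epsilon)),\qquad u\mapsto[\partial_u\nabla_\epsilon].\]
By Theorem \ref{key} and Stokes' theorem, $\Omega_\epsilon$ is the pullback by $\kappa_\epsilon$ of a bilinear form on the target. By Lemma \ref{dimension} the target has dimension $n$. Hence $\Omega_\epsilon$ has rank at most $n$, and Lemmas \ref{criterion} and \ref{hklemma} give axiom (a) and the \hk structure on $X^\circ$.

By Lemma \ref{symmetries}, the function $d\theta(h(e))$ is periodic and odd in $\theta$, which is axiom (b). It is also homogeneous of degree $-1$ in $z$, so $[\tilde Z,h(e)]=-h(e)=h([Z,e])$ for constant $e$, and axiom (c) follows by the Leibniz rule. All the tensors are meromorphic on $X$ because $\xi$ is. Together with Lemma \ref{beta} this proves (i) and (ii).

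For (iii), the kernel of $\kappa_\epsilon$ has dimension at least $n$ and lies in $\ker(\Omega_\epsilon)=\im(h_\epsilon)$. So
\[\im(h_\epsilon)=\ker(\kappa_\epsilon).\]
The monodromy representation $\rho$ of $\nabla_\epsilon$, taken in our frame at a zero of $Q$, depends holomorphically on $x$. Under the de Rham isomorphism $\kappa_\epsilon(u)$ is, up to sign, the class of the cocycle $(\partial_u\rho)\rho^{-1}$. Thus $u$ is horizontal precisely when $\partial_u\rho$ is an infinitesimal conjugation. The conjugating element of $\mathfrak{sl}_2(\bC)$ is unique, since $H^0(C,\ad(\nabla_\epsilon))=0$. It therefore varies smoothly along a horizontal path, and integrating it shows that the conjugacy class of $\rho$ is constant there.

For (iv) we use two standard facts. The spaces $H$ form an algebraic vector bundle on $M$, on which the cup product and the Gauss--Manin connection are algebraic \cite{KO}. The connection on $Y\to M$ which keeps the holonomy of $N$ constant is also algebraic (\cite{MM}; see also \cite[Section 8]{Sim}). Hence $\omega$, $dz$ and $d\theta$ are algebraic, and by \eqref{h} it is enough to show that $\xi$ is rational.

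The bundle $N^2=N\otimes\sigma^*N^{-1}$ is canonically trivial along $R$, and its connection extends this trivialisation to first order. This is the frame used in \eqref{polar}. Moreover \eqref{polar} is unchanged if $w$ is replaced by any other odd co-ordinate, which we may take to be algebraic. So, {\'e}tale locally on $Y$, the linear system defining $\beta$ has algebraic coefficients. Thus $\psi$ is a rational family of algebraic 1-forms on $\Sigma\setminus R$, and its class in $H^1_{\mathrm{dR}}(\Sigma\setminus R)^-=H$ is rational.
\end{proof}

\begin{remark}
This is the same Joyce structure as that of \cite{B}. There $h_\epsilon$ is defined, on a dense open set, by the isomonodromic deformations of $\nabla-\epsilon^{-1}\Phi$, where $\nabla$ is a connection on $p_*L$ whose diagonal part is $D$. Our $\nabla$ has this diagonal part, and by Lemma \ref{dimension}(i) it is the only connection which does. We have not had to assume that $E$ is stable or very stable. The zero section of $X$ lies in $\Theta$, however, so the question of regularity along it, raised in \cite{B}, is not addressed here.
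\end{remark}

\section{The Pleba{\'n}ski function}
\label{pleb}

A Joyce structure is often described by a single generating function, called its Pleba{\'n}ski function. Closed formulae for it are known in some genus zero examples \cite{BdM,BM}. In our setting it is a sum of Laurent coefficients of $\beta$.

Choose a basis $(e_i)$ of $H$, with corresponding co-ordinates $(z_i,\theta_j)$ on $X$, and let $(\eta_{pq})$ be the inverse of the matrix $(\omega(e_p,e_q))$. Subscripts on $W$ will denote derivatives in the variables $\theta_j$.

\begin{thm}
The meromorphic function
\[W=\frac1{24}\sum_{r\in R}\Res_r\frac{\beta}{\int_r\lambda}\]
on $X$ satisfies
\[h(e_i)=\frac{\partial}{\partial z_i}+\sum_{p,q}\eta_{pq}\,W_{ip}\,\frac{\partial}{\partial\theta_q},\qquad\frac{\partial W_i}{\partial z_j}-\frac{\partial W_j}{\partial z_i}=\sum_{p,q}\eta_{pq}\,W_{ip}\,W_{jq}.\]
\end{thm}

\begin{proof}
At $r\in R$ write $\beta=(\frac1{2w}+c_1w+c_2w^2+\cdots)\,dw$. Since $\int_r\lambda=\frac23w^3$, we have $W=\frac1{16}\sum_rc_2$.

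Let $u=v(e)$ and $f=\gamma/\lambda$. The complex structure is constant along $u$, so $\partial_u\beta$ has type $(1,0)$. So does $df-2af$, because $f$ is a meromorphic section of $N^{-2}$. Differentiating \eqref{dbar} along $u$ therefore gives
\[d(f\,\partial_u\beta)=(df-2af)\wedge\partial_u\beta-2f\,\partial_ua\wedge\beta=4\psi\wedge\partial_ua\]
on $\Sigma\setminus R$. Near $r$ we have $f=\frac14w^{-3}+O(w^{-1})$. By Stokes' theorem and \eqref{second},
\[\omega(\xi,e)=\frac14\sum_r\Res_r(f\,\partial_u\beta)=\frac1{16}\sum_r\partial_uc_2=\partial_uW.\]
Thus $W_i=\omega(\xi,e_i)$, and the first formula is \eqref{h}. Substituting it into the identity $\Omega_\infty(h(e_i),h(e_j))=0$ gives the second.
\end{proof}

\end{document}
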